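# Oja's Algorithm for Streaming Robust PCA with Near-Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose an $\varepsilon$ fraction of a subgaussian sample in $\mathbb R^d$ is corrupted, and let $\gamma=\varepsilon\log(1/\varepsilon)$. A direction capturing a $1-O(\gamma)$ fraction of the largest variance can be found from $O(d/\gamma^2)$ points if they are all stored. The best known single-pass algorithm with this error and with space nearly linear in $d$ needs $d^2\,\mathrm{poly}(1/\gamma)$ points. We close this gap. A thresholded version of Oja's algorithm attains the same error in one pass, with $n=\widetilde O(d/\gamma^2)$ points and $\widetilde O(d/\gamma)$ space. It needs no eigengap or warm start, and its sample size is optimal up to logarithmic factors even among offline algorithms. It also reduces the best offline running time from $\widetilde O(nd/\gamma^2)$ to $\widetilde O(nd/\gamma)$, and to $\widetilde O(nd)$ with rectangular matrix multiplication when $\gamma\ge d^{-1/6}$. The analysis rests on a sharp growth bound for products of random matrices whose conditional means decrease adaptively in the semidefinite order.

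## 1 Introduction

Principal Component Analysis (PCA) looks for the direction of largest variance of a distribution with covariance $\Sigma\in\mathbb R^{d\times d}$. Oja's algorithm [Oja82] does this in one pass while storing a single vector. On clean subgaussian data it needs about as many samples as the top eigenvector of the empirical covariance [JJK+16, AL17, GKTY26]. In particular, $\widetilde O(d/\gamma^2)$ samples give a unit vector $u$ with

$$u^\top\Sigma u\ \ge\ (1-O(\gamma))\,\lambda_1,\qquad \lambda_1:=\|\Sigma\|. \tag{1}$$

This guarantee fails under contamination, since a few distant points can create a spurious leading direction. Robust PCA asks for (1) when an $\varepsilon$ fraction of the data is arbitrary. For subgaussian data the best possible error is of order $\gamma=\varepsilon\log(1/\varepsilon)$.

**Offline robust PCA algorithms:** Following early work [XCM13], filtering algorithms with dimension-free error were given in [KSKO20, JLT20]. The filter of [JLT20] attains (1) with $n=O(d/\gamma^2)$ samples in $\widetilde O(nd^2)$ time. Diakonikolas, Kane, Pensia and Pittas [DKPP23] reduced the time to $\widetilde O(nd/\gamma^2)$. These methods return to the stored dataset many times.

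**Single-pass robust PCA algorithms:** [DKPP23] also give a streaming algorithm with space nearly linear in $d$, but it uses $d^2\,\mathrm{poly}(1/\gamma)$ samples. The same quadratic cost appears in [DKPP22], which introduced the streaming model for robust statistics and asked for the optimal trade-off between samples and space in such tasks. To our knowledge, the factor $d$ gap for PCA has remained open.

**Goal:** *Can a single pass, in space nearly linear in $d$, solve robust PCA with the optimal error and the offline sample size?*

Up to logarithmic factors in the sample size, it can.

**Theorem 1.1 (Informal).** *Given i.i.d. points from a distribution within total variation distance $\varepsilon$ of a subgaussian one, a single-pass algorithm attains (1) with $\gamma=\varepsilon\log(1/\varepsilon)$. It uses $n=\widetilde O(d/\gamma^2)$ samples, $\widetilde O(d/\gamma)$ space and $\widetilde O(nd/\gamma)$ time.*

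Part of our analysis is related to the work of Kumar and Sarkar [KS24] on sparse PCA without outliers. They view the unnormalized Oja vector as a random matrix product applied to a Gaussian vector, and control it by a coupled pair of moment recursions. These remain accurate when the effective rank is nearly as large as the sample size. Thresholding the coordinates of the vector then reveals the support of the eigenvector. We use a similar second-moment recursion, and our filter thresholds the vector's projections on the data points, which reveals the harmful outliers.

**Our contributions:**

1. **Streaming robust PCA:** We obtain the near-optimal sample size in one pass (Theorem 3.3). The bound scales with the effective rank and extends to heavy tails and to $k$ components.
2. **Offline robust PCA:** Under adaptive corruption of a stored dataset, we reduce the running time to $\widetilde O(nd/\gamma)$, and to $\widetilde O(nd)$ when $\gamma\ge d^{-1/6}$ (Corollary 3.4).
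3. **Growth analysis:** We show that Oja's iterate grows at essentially the rate of the top eigenvalue when its mean update decreases over time. The decrease may depend on all earlier noise (Lemma 3.9).

| Paper(s) | Contamination | One pass? | Samples $n$ | Space | Time |
|---|---|---|---|---|---|
| Oja's algorithm [AL17] | none | Y | $\widetilde O(d/\gamma^2)$ | $O(d)$ | $O(nd)$ |
| Filter of [JLT20] | adaptive | N | $O(d/\gamma^2)$ | $O(nd)$ | $\widetilde O(nd^2)$ |
| [DKPP23], offline | adaptive | N | $O(d/\gamma^2)$ | $O(nd)$ | $\widetilde O(nd/\gamma^2)$ |
| [DKPP23], streaming | TV | Y | $d^2\,\mathrm{poly}(1/\gamma)$ | $d\,\mathrm{poly}(1/\gamma)$ | $nd\,\mathrm{poly}(1/\gamma)$ |
| **This work, streaming** | TV | Y | $\widetilde O(d/\gamma^2)$ | $\widetilde O(d/\gamma)$ | $\widetilde O(nd/\gamma)$ |
| **This work, offline** | adaptive | N | $O(d/\gamma^2)$ | $\widetilde O(nd)$ | $\widetilde O(nd/\gamma)$; $\widetilde O(nd)$ if $\gamma\ge d^{-1/6}$ |

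*Table 1: Algorithms attaining (1) for subgaussian data. Logarithmic factors are omitted in the fourth row.*

Section 2 sets up the problem. Section 3 gives the algorithm and its guarantees, and Section 4 explains the analysis. Complete proofs are in the Appendix.

## 2 Problem setup and preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\operatorname{Tr}(A^\top B)$. The letters $C,c$ denote absolute constants that may change between lines. The failure probability is $\delta\in(0,1)$, and $\widetilde O$ hides powers of $\log(d/(\varepsilon\delta))$. Space is counted in real numbers and time in operations on them.

**Definition 2.1.** A mean-zero vector $X$ with covariance $\Sigma$ is *$\sigma$-subgaussian* if $(\mathbb E|v^\top X|^k)^{1/k}\le\sigma\sqrt{k\,v^\top\Sigma v}$ for all $v$ and all $k\ge2$. "Subgaussian" means $\sigma=O(1)$.

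Our analysis needs only the following form of the stability condition of [JLT20, DKPP23].

**Assumption 1 (Stability).** The clean distribution $G$ has second moment $\Sigma=\mathbb E_G[xx^\top]\ne0$. Every measurable $f:\mathbb R^d\to[0,1]$ with $\mathbb E_Gf\le10\varepsilon$ satisfies $\mathbb E_G[f(x)xx^\top]\preceq\gamma\Sigma$. Here $\gamma$ is at most a small absolute constant.

**Assumption 2 (Contamination).** The stream is i.i.d. from a distribution $P$ with $d_{\rm TV}(P,G)\le\varepsilon$. The algorithm knows $\varepsilon$, $\gamma$, and a bound $r\le d$ on the effective rank $\operatorname{Tr}(\Sigma)/\lambda_1$. The choice $r=d$ is always valid.

**Remark 2.2.** Taking $f\equiv10\varepsilon$ shows $\gamma\ge10\varepsilon$. If $(\mathbb E|v^\top X|^k)^{1/k}\le K\sqrt{v^\top\Sigma v}$ for all $v$, Hölder's inequality gives Assumption 1 with $\gamma=K^2(10\varepsilon)^{1-2/k}$. For subgaussian data, $k=2\log(1/\varepsilon)$ gives $\gamma=O(\varepsilon\log(1/\varepsilon))$.

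**Parameters.** For a sufficiently large absolute constant $C_0$, set

$$\ell=\Big\lceil\log\frac d{\varepsilon\delta}\Big\rceil,\quad T=\Big\lceil\frac\ell\gamma\Big\rceil,\quad q=\lceil C_0\ell\rceil,\quad m=\Big\lceil\frac{C_0\ell^3r}\varepsilon\Big\rceil,\quad J=\Big\lceil\log_2\frac r\varepsilon\Big\rceil+3 .$$

We write $p=e^{-10\ell}$ for the failure probability of a single step.

**Weights.** Let $P_{\rm in}=\min(P,G)$ and $P_{\rm out}=P-P_{\rm in}$. Both $P_{\rm out}$ and $G-P_{\rm in}$ have mass at most $\varepsilon$. For $w:\mathbb R^d\to[0,1]$, define

$$A(w)=\int w(x)\,xx^\top dP=A^{\rm in}(w)+A^{\rm out}(w),$$

where the two parts are the integrals over $P_{\rm in}$ and $P_{\rm out}$.

The algorithm first estimates a radius $R$. With high probability (Lemma A.2),

$$P(\|x\|>R)\le5\varepsilon,\qquad \lambda_1/2\le R^2\le\gamma r\lambda_1/\varepsilon . \tag{2}$$

Let $\bar w(x)=\mathbf 1\{\|x\|\le R\}$. We call $w$ *safe* if $0\le w\le\bar w$ and

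$$\int(\bar w-w)\,dP_{\rm in}\le\int(\bar w-w)\,dP_{\rm out}.$$

Thus a safe weight has removed, beyond $\bar w$, no more inlier mass than outlier mass.

**Oja's algorithm with weights.** From a batch of $m$ points we form $\widehat A=\frac1m\sum_xw(x)xx^\top$ and update $U\leftarrow(I+\eta\widehat A)U$, without normalizing. The product $\widehat AU$ is accumulated one point at a time, so $\widehat A$ is never stored.

## 3 Main results

We build the algorithm in three steps. Section 3.1 turns an Oja iterate into a filter. Section 3.2 interleaves filtering with Oja's updates. Section 3.3 removes the need to know $\lambda_1$ and states the main theorem. The two growth bounds behind these results appear in Section 3.4. Sections 3.1, 3.2 and 3.4 assume (2).

### 3.1 Thresholding

Here $\Lambda$ is an upper bound on $\lambda_1$. Points whose projection on $U$ exceeds a threshold are downweighted.

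> **Algorithm 1** $\mathsf{Threshold}(w,U,\Lambda)$
> 1. Let $\tau(x)=\|U^\top x\|^2/\|U\|_F^2$ and $g(x)=(\tau(x)-\gamma\Lambda/\varepsilon)_+$.
> 2. Read $m$ points. For each $s$ in the grid $\{0\}\cup\{2^i/R^2:0\le i\le J\}$, compute the average $\widehat\mu(s)$ of $w(x)g(x)e^{-sg(x)}$.
> 3. Let $s$ be the smallest grid value with $\widehat\mu(s)\le10\gamma\Lambda$, or the largest grid value if there is none.
> 4. Return $w'=we^{-sg}$.

A weight function is stored as the list of triples $(U,\Lambda,s)$ that produced it.

**Lemma 3.1 (Thresholding).** *Let $w$ be safe, $U\neq0$ and $\Lambda\ge\lambda_1$. With probability $1-O(p)$, the output $w'$ is safe and $\int w'\tau\,dP_{\rm out}\le23\gamma\Lambda$.*

### 3.2 Filtered Oja iterations

Once an iterate has been used for thresholding, later updates depend on its Gaussian initialization. We therefore run $T$ copies on the same data and use each copy once.

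> **Algorithm 2** $\mathsf{FilteredOja}(w_0,\Lambda)$
> 1. Set $\eta=1/(2\Lambda)$. Draw independent standard Gaussian matrices $U^{(1)},\dots,U^{(T)}\in\mathbb R^{d\times q}$.
> 2. For epochs $t=1,\dots,T$:
>    - (a) *Release* the current value $U_t$ of $U^{(t)}$. Set $\kappa_t=\gamma\|U_t\|_F^2/(qd)$.
>    - (b) Set $w_t=\mathsf{Threshold}(w_{t-1},U_t,\Lambda)$.
>    - (c) Read $m$ new points and let $\widehat A_t=\frac1m\sum_xw_t(x)xx^\top$.
>    - (d) For every $i>t$, set $U^{(i)}\leftarrow(I+\eta\widehat A_t)U^{(i)}+\sqrt{\kappa_t}\,\Xi_{i,t}$, where $\Xi_{i,t}$ is a fresh standard Gaussian matrix.
> 3. Return $w_T$. The normalized columns of $U_1,\dots,U_T$ are the *candidates*.

**Proposition 3.2 (One stage).** *Let $w_0$ be safe and $\Lambda\ge\max\{\lambda_1,\|A(w_0)\|\}$. With probability $1-O(Tp)$:*

1. *$w_T$ is safe and $\|A(w_T)\|\le\lambda_1+C\gamma\Lambda$.*
2. *Some candidate $u$ satisfies $u^\top\Sigma u\ge\lambda_1-C\gamma\Lambda$.*

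If $\Lambda\ge4\lambda_1$, the first conclusion lets us halve $\Lambda$. Otherwise the second conclusion gives (1).

### 3.3 Robust PCA

> **Algorithm 3** $\mathsf{RobustOja}$
> 1. Read $m_0=\lceil C_0\ell/\varepsilon\rceil$ points. Let $R$ be the $\lceil4\varepsilon m_0\rceil$-th largest norm, and set $w=\bar w$.
> 2. For $j=1,\dots,J$, set $\Lambda_j=2^{4-j}R^2$ and $w\leftarrow\mathsf{FilteredOja}(w,\Lambda_j)$. Label each new candidate $u$ with $\Lambda_u=\Lambda_j$.
> 3. Read $\lceil C_0\ell/(\varepsilon\gamma)\rceil$ points. For each candidate, let $\widehat y_u$ be the average of $\min\{(u^\top x)^2,\gamma\Lambda_u/\varepsilon\}$.
> 4. Return the candidate maximizing $\widehat y_u-3\gamma\Lambda_u$.

**Theorem 3.3 (Streaming robust PCA).** *Under Assumptions 1 and 2, Algorithm 3 makes one pass over*

$$n=O\Big(\frac{r\,\ell^5}{\varepsilon\gamma}\Big)$$

*points, in $O(d\ell^3/\gamma)$ space and $O(nd\ell^3/\gamma)$ time. With probability at least $1-\delta$, it returns a unit vector $u$ with $u^\top\Sigma u\ge(1-C\gamma)\lambda_1$.*

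For subgaussian data $\gamma/\varepsilon=O(\log(1/\varepsilon))$, so $n=\widetilde O(r/\gamma^2)$. This gives Theorem 1.1. With only bounded fourth moments, the error is $O(\sqrt\varepsilon)$ and $n=\widetilde O(r/\varepsilon^{3/2})$.

Sampling from a stored dataset gives a faster offline algorithm.

**Corollary 3.4 (Offline robust PCA).** *Let $\gamma=\varepsilon\log(1/\varepsilon)$ be sufficiently small. Draw $n\ge C(d+\log(1/\delta))/\gamma^2$ subgaussian points, and let an adversary inspect them and replace $\varepsilon n$ of them. Then (1) can be attained with probability $1-\delta$ in $\widetilde O(d^2/\gamma^3)\le\widetilde O(nd/\gamma)$ time. If $\gamma\ge d^{-1/6}$, the time can be reduced to $\widetilde O(d^2/\gamma^2)\le\widetilde O(nd)$.*

Deflation, as in [JKL+24], gives several components.

**Corollary 3.5 ($k$ components).** *Under Assumptions 1 and 2, one pass over $\widetilde O(kd/(\varepsilon\gamma))$ points in $\widetilde O(d(k+1/\gamma))$ space finds, with probability $1-\delta$, orthonormal $u_1,\dots,u_k$ with $u_i^\top\Sigma u_i\ge(1-C\gamma)\lambda_i(\Sigma)$ for all $i$.*

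**Remark 3.6 (Optimality).** For subgaussian data, known lower bounds match the sample size up to logarithms and the error up to constants.

For the sample size, take clean Gaussian data with $\Sigma=I+\theta vv^\top$, where $\theta$ is a large constant multiple of $\gamma$. Then (1) forces a small constant $\sin^2$ error. For a small constant $\delta$, this requires $\Omega(d/\gamma^2)$ samples with any amount of memory [VL12, CMW13].

For the error, let $P$ be uniform on $\{\pm1\}^d$. Let $G_i$ multiply coordinate $i$ by $\sqrt{\log(1/\varepsilon)}$ with probability $\varepsilon$. Both $G_1$ and $G_2$ are subgaussian and within distance $\varepsilon$ of $P$. Every unit vector loses an $\Omega(\varepsilon\log(1/\varepsilon))$ fraction of the largest variance under one of them.

**Remark 3.7 (Limitation).** We do not know whether the factor $1/\gamma$ in the space is necessary. The streaming guarantee requires an i.i.d. stream. We have not optimized logarithmic factors, and we do not claim that the heavy-tailed sample size is optimal.

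### 3.4 Growth of the Oja iterate

Consider Algorithm 2 under the hypotheses of Proposition 3.2. Put $A_t=A(w_t)$ and

$$\rho_0=I,\qquad \rho_t=(I+\eta\widehat A_t)\,\rho_{t-1}\,(I+\eta\widehat A_t)+\kappa_tI. \tag{3}$$

Let $\mathcal F_t$ be generated by the history before the stage, the points read in epochs $1,\dots,t$, and $U_1,\dots,U_t$. Given $\mathcal F_{t-1}$, the columns of $U_t$ are independent $N(0,\rho_{t-1})$ vectors (Lemma A.3).

With $D=\lambda_1I-\Sigma\succeq0$ and $H_t=\log(I+\eta A_t)$, define

$$\Phi_t=\operatorname{Tr}\rho_t,\qquad \Psi_t=\operatorname{Tr}\exp(2tH_t-\log\rho_t),\qquad \Delta_t=\frac{\langle D,\rho_{t-1}\rangle}{\Phi_{t-1}} .$$

The quantity $\Delta_t$ measures how far the iterate falls short of the largest clean variance.

Call epoch $t$ *good* if the conclusions of Lemmas 3.1 and A.3 hold in that epoch and

$$\|\widehat A_t-A_t\|\le\nu\Lambda,\qquad \nu:=\sqrt\gamma/\ell. \tag{4}$$

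Let $\chi_t$ be the indicator that epochs $1,\dots,t$ are all good, with $\chi_0=1$.

**Lemma 3.8 (Upper bound on growth).** *For $1\le t\le T$,*

$$\mathbb E[\chi_t\Phi_t\mid\mathcal F_{t-1}]\le(1+\eta\lambda_1)^2\exp\Big(C\gamma-\frac{\Delta_t}{3\Lambda}\Big)\,\chi_{t-1}\Phi_{t-1}.$$

**Lemma 3.9 (Lower bound on growth).** *For $1\le t\le T$,*

$$\mathbb E[\chi_t\Psi_t\mid\mathcal F_{t-1}]\le(1+C\gamma)\,\chi_{t-1}\Psi_{t-1}.$$

Lemma 3.9 is a lower bound on $\Phi_T$ because

$$2T\log(1+\eta\|A_T\|)\le\log\Psi_T+\log\Phi_T. \tag{5}$$

Indeed, $\log\Psi_T$ is at least the largest eigenvalue of $2TH_T-\log\rho_T$, and $\log\rho_T\preceq(\log\Phi_T)I$.

## 4 Proof technique

The standard filtering approach computes an approximate top eigenspace, removes points with large projections on it, and starts again. The analysis of [DKPP23] allows $\widetilde O(1/\gamma)$ such rounds. Even with a sample-optimal eigenvector routine in each round, this would cost $\widetilde O(d/\gamma^3)$ fresh samples. Algorithm 2 carries out all the rounds during a single run of Oja's algorithm. The price is that the matrix being iterated changes in response to the run itself.

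### 4.1 Solving a pair of recursions

The recursion for $\Phi_t$ follows the second-moment method of [KS24]. Expanding one step of (3), the effective rank enters only through a noise term of relative size $R^2/(\Lambda m)\le\gamma$. Thresholding limits the contribution of the outliers to $O(\gamma)$. Hence the iterate grows more slowly than $(1+\eta\lambda_1)^{2t}$ whenever $\Delta_t\gg\gamma\Lambda$.

The matching lower bound needs a different argument. In [KS24], the leading eigenvector is fixed, so its component has a recursion of its own. Here the leading eigenvector of $A_t$ moves and depends on earlier noise. Treating the noise as a worst-case perturbation would lose about $\sqrt\gamma$ per epoch, and we can afford only $\gamma$.

We use the fact that weights only decrease, so $H_t\preceq H_{t-1}$. This change can only decrease $\Psi$. The next lemma shows that a noiseless Oja step cannot increase it either.

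**Lemma 4.1 (Trace inequality).** *For $\rho\succ0$, symmetric $H$, and $a\ge0$,*

$$\operatorname{Tr}\exp\big((a+2)H-\log(e^H\rho e^H)\big)\le\operatorname{Tr}\exp(aH-\log\rho).$$

It remains to handle the noise. The term $\kappa_tI$ in (3) keeps the condition number of $\rho_t$ polynomial. The matrix logarithm is then smooth under multiplicative perturbations.

**Lemma 4.2 (Perturbing the logarithm).** *Let $\rho\succ0$ have condition number at most $e^K$, where $K\ge1$. There is a linear map $\mathcal L$ from real matrices to symmetric matrices with $\|\mathcal L(N)\|\le45K\|N\|$ such that, whenever $\|N\|\le1/10$,*

$$\big\|\log\big((I+N)\rho(I+N)^\top\big)-\log\rho-\mathcal L(N)\big\|\le450K\|N\|^2 .$$

The linear term has conditional mean zero, whatever the later filters do. The remaining terms cost $O(\ell^2\nu^2)=O(\gamma)$ per epoch. Combining the two recursions through (5) proves Proposition 3.2.

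## 5 Conclusion

For subgaussian data, robust PCA can be solved in one pass and $\widetilde O(d/\gamma)$ space with the optimal error and, up to logarithms, the optimal sample size. The same algorithm improves the offline running time. The main tool is a potential that tracks the growth of Oja's iterate under adaptive filtering. It remains open whether $\widetilde O(d)$ space suffices at the same sample size.

# Appendix

Section A.1 discusses related work. Section A.2 collects auxiliary results and proves Lemmas 4.1 and 4.2. Section A.3 analyzes thresholding. Section A.4 proves the growth bounds and Proposition 3.2. Section A.5 proves Theorem 3.3 and its corollaries.

## A.1 Further details on related work

**Filtering.** Filtering originates in [DKK+16]. Scores that cover many directions at once, and their Gaussian sketches, appear in [DHL19, DKPP22, DKPP23]. Algorithm 1 is a variant of the soft filters in those works, and we claim no novelty for it.

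**Adaptivity.** Running several copies and using each once is the sketch-switching method of [BJWY22]. Adil and Saranurak [AS25] maintain a top eigenvector under decreasing updates. They assume exact access to the matrix and an oblivious adversary.

**Oja's algorithm with changing matrices.** Garber [Gar23] relates Oja's algorithm to multiplicative weights when the matrices share eigenvectors. For general sequences its regret can be linear [LR26], so some structure such as monotonicity is needed. Even on clean data, Oja's algorithm from a random start needs a logarithmic factor in the sample size [Dey26].

**Operator inequalities.** An order version of Lemma 4.1 states that $\log\rho\succeq aH$ implies $\log(e^H\rho e^H)\succeq(a+2)H$. It follows from the chaotic-order Furuta inequality [And87, FFK93], which suggested our potential. We need a trace version in order to average over the noise, and we prove it directly.

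## A.2 Useful results

We use the following standard facts [Tro15, Ver18].

**(F1) Bernstein's inequality.** Let $\widehat\mu$ be the average of $k$ i.i.d. variables in $[0,b]$ with mean $\mu$, and let $\beta\in(0,1]$. With probability at least $1-p^2$, we have $|\widehat\mu-\mu|\le\beta\mu+Cb\ell/(\beta k)$.

**(F2) Matrix Bernstein.** Let $\widehat A$ be the average of $k$ i.i.d. positive semidefinite $d\times d$ matrices with norm at most $b$ and mean $A$. With probability at least $1-p$, we have $\|\widehat A-A\|\le C(\sqrt{b\|A\|\ell/k}+b\ell/k)$.

**(F3) Gaussian quadratic forms.** Let $U$ have $q$ independent $N(0,\rho)$ columns, and let $M\succeq0$. With probability at least $1-2e^{-cq}$, we have $\frac12\langle M,\rho\rangle\le\langle M,UU^\top\rangle/q\le2\langle M,\rho\rangle$.

**(F4) Matrix functions.** The logarithm is operator monotone. The map $X\mapsto\operatorname{Tr}e^X$ is monotone and convex on Hermitian matrices. The Golden–Thompson inequality states that $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}(e^Xe^Y)$.

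**Lemma A.1 (Inlier tails).** *If $M\succeq0$, $\operatorname{Tr}M=1$ and $\Lambda\ge\lambda_1$, then $\mathbb E_G(x^\top Mx-\gamma\Lambda/\varepsilon)_+\le\gamma\Lambda$.*

*Proof.* Let $E=\{x^\top Mx>\gamma\Lambda/\varepsilon\}$. Suppose $G(E)>\varepsilon$, and let $f$ be the multiple of $\mathbf 1_E$ with mean $\varepsilon$. Then $\mathbb E_G[f\,x^\top Mx]>\gamma\Lambda\ge\gamma\langle\Sigma,M\rangle$, contradicting Assumption 1. So $G(E)\le\varepsilon$, and Assumption 1 with $f=\mathbf 1_E$ gives the claim. ∎

**Lemma A.2 (Radius and safe weights).** *With probability $1-O(p)$, the radius in Algorithm 3 satisfies (2). Under (2), every safe $w$ satisfies $(1-\gamma)\Sigma\preceq A^{\rm in}(w)\preceq\Sigma$.*

*Proof.* Apply Chernoff's bound at the upper $3\varepsilon$ and $5\varepsilon$ quantiles of $\|x\|$ under $P$. With probability $1-O(p)$,

$$P(\|x\|>R)\le5\varepsilon,\qquad P(\|x\|\ge R)\ge3\varepsilon .$$

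Hence $G(\|x\|\ge R)\ge2\varepsilon$. Let $f$ be the multiple of $\mathbf 1\{\|x\|\ge R\}$ with $G$-mean $\varepsilon$. Taking traces in Assumption 1 gives $\varepsilon R^2\le\gamma\operatorname{Tr}\Sigma\le\gamma r\lambda_1$.

Now let $w$ be safe and put $f=1-w\,dP_{\rm in}/dG\in[0,1]$. Then

$$\mathbb E_Gf\le\varepsilon+\int(1-\bar w)\,dP_{\rm in}+\int(\bar w-w)\,dP_{\rm in}\le7\varepsilon .$$

Since $\Sigma-A^{\rm in}(w)=\mathbb E_G[fxx^\top]$, the two-sided bound follows. Taking $w=\bar w$ gives $R^2\ge\|A(\bar w)\|\ge(1-\gamma)\lambda_1\ge\lambda_1/2$. ∎

**Proof of Lemma 4.1.** For $s\in[0,1]$, set

$$\rho(s)=e^{sH}\rho e^{sH},\qquad L=\log\rho(s),\qquad X=(a+2s)H-L .$$

We show that $\operatorname{Tr}e^X$ is nonincreasing in $s$. Fix $s>0$ and work in an eigenbasis of $L$, with eigenvalues $l_i$. Since $\frac d{ds}\rho(s)=H\rho(s)+\rho(s)H$, the divided-difference formula for the derivative of the logarithm gives

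$$\Big(\frac{dL}{ds}\Big)_{ij}=\frac{l_i-l_j}{e^{l_i}-e^{l_j}}\,(e^{l_i}+e^{l_j})H_{ij}=2\big(1+\varphi(l_i-l_j)\big)H_{ij}.$$

Here $\varphi(x)=\frac x2\coth\frac x2-1$, with $\varphi(0)=0$.

Let $\varphi\circ M$ denote the matrix with entries $\varphi(l_i-l_j)M_{ij}$. Since $L$ is diagonal, $\varphi\circ L=0$. Therefore

$$\frac{dX}{ds}=-2\,\varphi\circ H=-\frac2{a+2s}\,\varphi\circ X .$$

It suffices to prove $\operatorname{Tr}(e^X(\varphi\circ X))\ge0$. The partial fraction expansion of $\coth$ gives

$$\varphi(x)=\sum_{k\ge1}\frac{2x^2}{x^2+4\pi^2k^2}=\int_0^\infty(1-\cos ux)\,\omega(u)\,du,\qquad \omega(u)=\sum_{k\ge1}4\pi k\,e^{-2\pi ku}\ge0 .$$

With the unitary matrices $V_u=e^{\mathrm iuL}$, this reads

$$\varphi\circ X=\int_0^\infty\Big(X-\tfrac12V_uXV_u^*-\tfrac12V_u^*XV_u\Big)\,\omega(u)\,du .$$

For any unitary $V$, convexity in (F4) gives

$$\operatorname{Tr}e^X=\operatorname{Tr}e^{VXV^*}\ge\operatorname{Tr}e^X+\operatorname{Tr}\big(e^X(VXV^*-X)\big).$$

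So $\operatorname{Tr}(e^X(X-VXV^*))\ge0$, and integrating over $u$ finishes the proof. ∎

**Proof of Lemma 4.2.** Rescaling $\rho$ does not change the difference of logarithms, so assume $I\preceq\rho\preceq e^KI$. Fix $N\ne0$. For complex $z$ with $|z|\,\|N\|\le1/5$, put $\rho(z)=(I+zN)\rho(I+zN^\top)$. For $s\ge0$,

$$\rho(z)+sI=(I+zN)(\rho+sW)(I+zN^\top),\qquad W=(I+zN)^{-1}(I+zN^\top)^{-1}.$$

We have $\|W-I\|\le(5/4)^2-1=9/16$ and $\|s(\rho+sI)^{-1}\|\le1$. A Neumann series gives $\|(\rho+sW)^{-1}\|\le\frac{16}{7(1+s)}$. Hence

$$\|(\rho(z)+sI)^{-1}\|\le\frac4{1+s}.$$

Define

$$Y(z)=\int_0^\infty\big[(\rho+sI)^{-1}-(\rho(z)+sI)^{-1}\big]\,ds .$$

The integrand has norm at most $5/(1+s)$. By the resolvent identity and $\|\rho(z)-\rho\|\le e^K/2$, it also has norm at most $2e^K/s^2$. Splitting the integral at $s=e^K$ gives

$$\|Y(z)\|\le5\log(1+e^K)+2\le9K .$$

The function $Y$ is analytic in the disk, with $Y(0)=0$. For real $z$ it equals $\log\rho(z)-\log\rho$. By Cauchy's estimates, its $j$-th Taylor coefficient has norm at most $9K(5\|N\|)^j$.

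Let $\mathcal L(N)=Y'(0)$, which is symmetric and linear in $N$. The case $j=1$ bounds its norm. For $\|N\|\le1/10$, the terms with $j\ge2$ at $z=1$ sum to at most $450K\|N\|^2$. ∎

## A.3 Proofs for thresholding

**Proof of Lemma 3.1.** Let $\mu(s)=\int wge^{-sg}\,dP$, a nonincreasing function of $s$. On the support of $w$ we have $0\le g\le R^2$. By (2), $R^2\le\gamma\Lambda r/\varepsilon$. So (F1) and a union bound show that, with probability $1-O(p)$, every grid value satisfies

$$\mu(s)/2-\gamma\Lambda\le\widehat\mu(s)\le3\mu(s)/2+\gamma\Lambda .$$

The largest grid value is at least $1/(\gamma\Lambda)$, and $ge^{-sg}\le1/s$. So some grid value passes the test in step 3, and the selected $s$ has $\mu(s)\le22\gamma\Lambda$. Since $\tau\le\gamma\Lambda/\varepsilon+g$,

$$\int w'\tau\,dP_{\rm out}\le\gamma\Lambda+\mu(s)\le23\gamma\Lambda .$$

It remains to check safety, which is immediate if $s=0$. Otherwise the preceding grid value $s'$ failed the test, so $\mu(s')\ge6\gamma\Lambda$. We claim that the total mass removed satisfies

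$$\int w(1-e^{-sg})\,dP\ \ge\ \frac s2\,\mu(s')\ \ge\ 3s\gamma\Lambda .$$

If $s'=s/2$, this holds because the left side equals $\int_0^s\mu(u)\,du$. If $s'=0$, then $s=1/R^2$, so $sg\le1$ and $1-e^{-sg}\ge sg/2$ on the support of $w$.

By Lemma A.1 with $M=UU^\top/\|U\|_F^2$, the inlier mass removed is at most $s\,\mathbb E_Gg\le s\gamma\Lambda$. The outlier mass removed is therefore at least $2s\gamma\Lambda$, and $w'$ is safe. ∎

**Lemma A.3 (Released iterates).** *Given $\mathcal F_{t-1}$, the columns of $U_t$ are independent $N(0,\rho_{t-1})$ vectors. Let $\tau_t(x)=\|U_t^\top x\|^2/\|U_t\|_F^2$. With conditional probability $1-O(p)$:*

1. *$\Phi_{t-1}/2\le\|U_t\|_F^2/q\le2\Phi_{t-1}$.*
2. *$\langle D,U_tU_t^\top\rangle\le4\Delta_t\|U_t\|_F^2$.*
3. *The set $\{x:x^\top\rho_{t-1}x>4\Phi_{t-1}\tau_t(x)\}$ has $P$-measure at most $\varepsilon/r$.*

*Proof.* Before its release, the $t$-th copy influences no weight, no $\kappa_s$, and no other copy. So its initial value and the matrices $\Xi_{t,s}$ with $s<t$ are independent of $\mathcal F_{t-1}$. The matrix $U_t$ is a linear function of these Gaussians with $\mathcal F_{t-1}$-measurable coefficients. Its column covariance follows recursion (3), which proves the first statement.

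Items 1 and 2 follow from (F3) with $M=I$ and $M=D$. For item 3, apply (F3) with $M=xx^\top$. By Fubini's theorem, the set $\{x:\|U_t^\top x\|^2/q<x^\top\rho_{t-1}x/2\}$ has expected $P$-measure at most $2e^{-cq}\le p\varepsilon/r$. Markov's inequality and item 1 finish the proof. ∎

## A.4 Proofs of the growth bounds (Lemmas 3.8, 3.9 and Proposition 3.2)

Let $\mathcal G_t$ be generated by $\mathcal F_{t-1}$, $U_t$, and the batch read by $\mathsf{Threshold}$ in epoch $t$. The quantities $w_t,A_t,\kappa_t$ are $\mathcal G_t$-measurable. Put $N_t=\widehat A_t-A_t$.

Weights only decrease, so $A_t\preceq A_{t-1}\preceq\Lambda I$. The batch in step (c) is fresh, so

$$\mathbb E[N_t\mid\mathcal G_t]=0,\qquad \mathbb E[N_t^2\mid\mathcal G_t]\preceq\frac{R^2\Lambda}mI,\qquad \|N_t\|\le R^2 .$$

By (2) we have $R^2\ell/(\Lambda m)\le\nu^2/C_0$. So (F2) shows that (4) fails with conditional probability at most $p$. Together with Lemmas 3.1 and A.3, this gives $\mathbb P(\chi_T=0)=O(Tp)$.

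In the next two proofs we condition on $\mathcal G_t$. We may assume that $\chi_{t-1}=1$ and that the conclusions of Lemmas 3.1 and A.3 hold in epoch $t$, since otherwise $\chi_t=0$. The lemmas then follow from the tower property.

**Proof of Lemma 3.8.** Write $B=A^{\rm out}(w_t)$ and $D'=\lambda_1I-A^{\rm in}(w_t)$. Then $0\preceq B\preceq\Lambda I$ and $0\preceq D\preceq D'\preceq\Lambda I$. Lemma 3.1 and item 3 of Lemma A.3 give

$$\frac{\langle B,\rho_{t-1}\rangle}{\Phi_{t-1}}\le4\cdot23\gamma\Lambda+\frac{R^2\varepsilon}r\le93\gamma\Lambda. \tag{A.1}$$

Let $h=\eta/(1+\eta\lambda_1)$, which lies in $[\frac1{3\Lambda},\frac1{2\Lambda}]$. Then $I+\eta A_t=(1+\eta\lambda_1)(I+h(B-D'))$. Since $(B-D')^2\preceq2B^2+2D'^2\preceq2\Lambda(B+D')$,

$$\big(I+h(B-D')\big)^2\preceq I+3hB-hD'\preceq I+\frac3{2\Lambda}B-\frac1{3\Lambda}D. \tag{A.2}$$

Taking the trace and the conditional expectation in (3),

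$$\mathbb E[\Phi_t\mid\mathcal G_t]=\langle\rho_{t-1},(I+\eta A_t)^2\rangle+\eta^2\langle\rho_{t-1},\mathbb E[N_t^2\mid\mathcal G_t]\rangle+d\kappa_t .$$

The second term is at most $\gamma\Phi_{t-1}$. The third is at most $2\gamma\Phi_{t-1}$, by item 1 of Lemma A.3. Bounding the first with (A.1) and (A.2), we get

$$\mathbb E[\Phi_t\mid\mathcal G_t]\le(1+\eta\lambda_1)^2\Big(1+143\gamma-\frac{\Delta_t}{3\Lambda}\Big)\Phi_{t-1}.$$

The claim follows from $1+x\le e^x$. ∎

**Proof of Lemma 3.9.** We split the epoch into a noiseless step and a noise step. Put

$$\rho'=e^{H_t}\rho_{t-1}e^{H_t},\qquad N=\eta N_t(I+\eta A_t)^{-1},\qquad \rho''=(I+N)\rho'(I+N)^\top .$$

Since $(I+N)e^{H_t}=I+\eta\widehat A_t$, we have $\rho_t=\rho''+\kappa_tI$.

*Noiseless step.* Let $X=2tH_t-\log\rho'$, which is $\mathcal G_t$-measurable. By (F4), $H_t\preceq H_{t-1}$. Lemma 4.1 and monotonicity of the trace exponential give

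$$\operatorname{Tr}e^X\le\operatorname{Tr}\exp\big(2(t-1)H_t-\log\rho_{t-1}\big)\le\Psi_{t-1}. \tag{A.3}$$

Let $Y=\log\rho''-\log\rho'$. Since $\log\rho_t\succeq\log\rho''$, the Golden–Thompson inequality gives

$$\Psi_t\le\operatorname{Tr}e^{X-Y}\le\operatorname{Tr}(e^Xe^{-Y}). \tag{A.4}$$

*Condition number.* In a good epoch $s$, we have $\|I+\eta\widehat A_s\|\le2$ and $\kappa_s\ge\gamma\Phi_{s-1}/(2d)$. So

$$\kappa_sI\preceq\rho_s\preceq(4\Phi_{s-1}+\kappa_s)I,$$

and $\rho_s$ has condition number at most $1+8d/\gamma$. This bound also holds for $\rho_0=I$. As $I\preceq e^{H_t}\preceq\frac32I$, the condition number of $\rho'$ is at most $21d/\gamma\le e^{2\ell}$. Let $\mathcal L$ be the map of Lemma 4.2 for $\rho'$ with $K=2\ell$. It is $\mathcal G_t$-measurable.

*Noise step.* Let $E$ be the event (4). On $E$ we have $\|N\|\le\nu/2$, so Lemma 4.2 gives

$$\|Y-\mathcal L(N)\|\le C\gamma,\qquad \|Y\|\le C\sqrt\gamma\le1 .$$

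Using $e^{-y}\le1-y+y^2$ for $|y|\le1$, on $E$ we obtain

$$e^{-Y}\preceq(1+C\gamma)I-\mathcal L(N).$$

Now $\mathbb E[\mathcal L(N)\mid\mathcal G_t]=0$, and $\|N\|\le\eta R^2\le\gamma r/\varepsilon$ always. Therefore

$$\big\|\mathbb E[\mathbf 1_E\mathcal L(N)\mid\mathcal G_t]\big\|=\big\|\mathbb E[\mathbf 1_{E^c}\mathcal L(N)\mid\mathcal G_t]\big\|\le p\cdot90\ell\cdot\frac{\gamma r}\varepsilon\le\gamma .$$

It follows that $\mathbb E[\mathbf 1_Ee^{-Y}\mid\mathcal G_t]\preceq(1+C\gamma)I$. With (A.3) and (A.4), this gives $\mathbb E[\mathbf 1_E\Psi_t\mid\mathcal G_t]\le(1+C\gamma)\Psi_{t-1}$. ∎

**Proof of Proposition 3.2.** We have $\Phi_0=\Psi_0=d$, and $\Delta_t$ is $\mathcal F_{t-1}$-measurable. By Lemmas 3.8 and 3.9, the processes

$$\chi_t\Phi_t\,(1+\eta\lambda_1)^{-2t}\exp\Big(\sum_{s\le t}\frac{\Delta_s}{3\Lambda}-C\gamma t\Big)\qquad\text{and}\qquad\chi_t\Psi_t\,e^{-C\gamma t}$$

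are nonnegative supermartingales starting at $d$. By Markov's inequality, with probability $1-O(Tp)$ we have $\chi_T=1$ and both processes are at most $d/p\le e^{11\ell}$ at time $T$.

Substitute these bounds into (5) and use $\ell\le\gamma T$. This gives

$$2\log\frac{1+\eta\|A_T\|}{1+\eta\lambda_1}+\frac1{3\Lambda T}\sum_{t=1}^T\Delta_t\ \le\ C\gamma. \tag{A.5}$$

Since $\chi_T=1$, the weight $w_T$ is safe. Each $\Delta_t$ is nonnegative, so (A.5) gives $1+\eta\|A_T\|\le(1+\eta\lambda_1)e^{C\gamma}$. Hence $\|A_T\|\le\lambda_1+C\gamma\Lambda$, proving the first conclusion.

By Lemma A.2, $\|A_T\|\ge(1-\gamma)\lambda_1$. So the first term of (A.5) is at least $-2\gamma$, and some epoch has $\Delta_t\le C\gamma\Lambda$. The ratio $\langle D,U_tU_t^\top\rangle/\|U_t\|_F^2$ is a weighted average of $u^\top Du$ over the normalized columns $u$ of $U_t$. By item 2 of Lemma A.3, one of these columns satisfies

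$$\lambda_1-u^\top\Sigma u=u^\top Du\le4\Delta_t\le C\gamma\Lambda .$$

This is the second conclusion. ∎

## A.5 Proofs for robust PCA (Theorem 3.3 and Corollaries 3.4, 3.5)

**Proof of Theorem 3.3.** Assume (2). Then $\Lambda_1=8R^2\ge4\lambda_1$ and $\Lambda_J\le2\varepsilon R^2/r<4\lambda_1$. Let $j^*$ be the first index with $\Lambda_{j^*}<4\lambda_1$, so that $\Lambda_{j^*}\ge2\lambda_1$.

*A good candidate exists.* The hypotheses of Proposition 3.2 hold in stage 1, because $\bar w$ is safe and $\|A(\bar w)\|\le R^2$. Suppose they hold in a stage $j<j^*$. Its output is safe and satisfies

$$\|A(w)\|\le\Lambda_j/4+C\gamma\Lambda_j\le\Lambda_{j+1}.$$

So the hypotheses hold in stage $j+1$. By induction, stage $j^*$ produces a candidate $u^*$ with $u^{*\top}\Sigma u^*\ge(1-C\gamma)\lambda_1$. We need no guarantee for later stages.

*Selection.* For a candidate $u$, put

$$y_u=u^\top\Sigma u,\qquad z_u=\mathbb E_P\min\{(u^\top x)^2,\gamma\Lambda_u/\varepsilon\}.$$

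The last batch is independent of the candidates. By (F1) with $\beta=\gamma$ and a union bound, $|\widehat y_u-z_u|\le\gamma z_u+\gamma\Lambda_u$ for every candidate.

Replacing $P$ by $G$ changes the truncated mean by at most $\gamma\Lambda_u$. So $z_u\le y_u+\gamma\Lambda_u$, and every candidate satisfies

$$\widehat y_u-3\gamma\Lambda_u\le(1+\gamma)y_u .$$

For $u^*$, Lemma A.1 also gives $z_{u^*}\ge y_{u^*}-2\gamma\Lambda_{j^*}$. Since $\Lambda_{j^*}<4\lambda_1$, its score is at least $(1-C\gamma)\lambda_1$. The returned vector has a score at least as large, so it satisfies (1).

The total failure probability is $O(JTqp)=O(\ell^3e^{-10\ell}/\gamma)$. This is at most $\delta$, because $e^{-\ell}\le\varepsilon\delta$ and $\gamma\ge10\varepsilon$.

*Resources.* The number of points read is $2JTm+O(\ell/(\varepsilon\gamma))=O(r\ell^5/(\varepsilon\gamma))$. Step 1 keeps only the $O(\ell)$ largest norms. After that, we store at most $JTq$ released columns and $O(Tq)$ working columns, for a total of $O(d\ell^3/\gamma)$ numbers. Evaluating the weight of a point and updating all accumulators takes $O(d\ell^3/\gamma)$ operations. ∎

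**Proof of Corollary 3.4.** Let $G$ and $P$ be the uniform distributions on the clean and the corrupted dataset. Then $d_{\rm TV}(P,G)\le\varepsilon$.

*Stability.* Let $z_i$ be the clean points after whitening on the range of $\Sigma$. By the subgaussian covariance bound [Ver18, Theorem 4.6.1], a fixed index set $S$ satisfies

$$\Big\|\sum_{i\in S}z_iz_i^\top-|S|I\Big\|\le C\Big(\sqrt{|S|(d+t)}+d+t\Big)$$

with probability at least $1-2e^{-t}$.

Taking $S=[n]$ shows that the second moment of $G$ lies between $(1-\gamma)\Sigma$ and $(1+\gamma)\Sigma$. Next take a union bound over all sets of size $k=\lceil10\varepsilon n\rceil$, with $t=k\log(en/k)+\log(8/\delta)$. Every such set then has $\|\sum_{i\in S}z_iz_i^\top\|\le C\gamma n$.

Any weights $f_i\in[0,1]$ with sum at most $k$ are dominated by a convex combination of indicators of such sets. So, with probability $1-\delta/2$, the distribution $G$ satisfies Assumption 1 with parameter $O(\gamma)$.

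*Running time.* Run Algorithm 3 with $r=d$ on points drawn from the dataset with replacement. It reads $\widetilde O(d/\gamma^2)$ points at cost $\widetilde O(d/\gamma)$ each, which gives the first bound.

For the second bound, split each batch into groups of $d$ points, each forming a $d\times d$ matrix $X$. The work on a group is dominated by products of $X$ or $X^\top$ with matrices having $\widetilde O(1/\gamma)\le\widetilde O(d^{1/6})$ columns.

Coppersmith [Cop82] (see also [Wil14]) multiplies a $d\times d^{1/6}$ matrix $Y$ by a $d^{1/6}\times d$ matrix $Z$ in $d^2\,\mathrm{polylog}(d)$ arithmetic operations. By the Baur–Strassen theorem [BS83], the gradient of $\langle X,YZ\rangle$ with respect to $Y$ has the same cost up to a constant factor. This gradient is $XZ^\top$, a product of the shape we need. Each of the $\widetilde O(1/\gamma^2)$ groups therefore costs $\widetilde O(d^2)$. The Gaussian updates and the final selection cost $\widetilde O(d/\gamma^3)$, which is no larger than the total. ∎

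**Proof of Corollary 3.5.** Given $u_1,\dots,u_{i-1}$, let $\Pi$ project onto their orthogonal complement. Run Algorithm 3 inside that subspace, on fresh points $\Pi x$, with failure probability $\delta/k$. Both assumptions are preserved under projection, with $r$ equal to the dimension of the subspace. Theorem 3.3 and the Courant–Fischer theorem give

$$u_i^\top\Sigma u_i\ge(1-C\gamma)\|\Pi\Sigma\Pi\|\ge(1-C\gamma)\lambda_i(\Sigma).$$

If $\Pi\Sigma\Pi=0$, any unit vector in the subspace satisfies this bound. Only the vectors $u_i$ are kept between runs, which gives the stated space. ∎
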